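# Infinitely many non-loose transverse knots from Bennequin's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etnyre proved that Lutz twisting along the binding of a non-trivial open book produces infinitely many non-loose transverse knots with the same knot type and self-linking number. We give a short proof. The cover of the knot complement associated with the longitude is an explicit open solid torus, which depends only on the number of twists. Bennequin's inequality for unknots in $\mathbb R^3$ shows that these solid tori are tight and pairwise distinct.

## 1. Introduction

Let $M$ be a closed, connected, oriented 3-manifold with an open book whose binding $B$ is connected. Assume the open book is *non-trivial*: its page $\Sigma$ is not a disc. Let $\xi_B$ be the contact structure it supports. A knot in an overtwisted contact manifold is *non-loose* if its complement is tight.

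**Theorem** (Etnyre [Et, Theorems 1.6 and 1.7]). *Let $\xi$ be obtained from $\xi_B$ by a full Lutz twist along $B$. Then $(M,\xi)$ contains infinitely many non-loose transverse knots, smoothly isotopic to $B$ and with self-linking number $-\chi(\Sigma)$, no two of which are related by a contactomorphism. The same holds for a half Lutz twist, with self-linking number $\chi(\Sigma)$.*

As in [Et], self-linking numbers are computed using the page, carried along by the isotopy. A half twist reverses the transverse orientation of $B$.

### The known proof

The knots are the cores of repeated Lutz twists along $B$. The work lies in showing that they are non-loose and distinct.

For non-looseness, Etnyre uses the universal tightness of $(M\setminus B,\xi_B)$, proved in [EV] with holomorphic curves, together with Colin's gluing theorem [Co].

For distinctness, he computes the boundary-parallel Giroux torsion of the complements. This uses the Etnyre–Van Horn-Morris theorem on fibered links realising the Bennequin bound [EVH], a doubling construction, and Giroux's semi-local Bennequin inequality [Gi1]. He notes that a result from convex decomposition theory [HKM, Proposition 4.6] can replace this computation. The extensions to non-fibered knots ([Et, Theorem 1.8], corrected in [CEMM]) take that second route. I know of no other proof.

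### What is new

We use the same knots and replace both arguments. Put $S^1=\mathbb R/2\pi\mathbb Z$ and, in coordinates $(x,y,z)$,
$$
\eta=\ker(\cos z\,dx+\sin z\,dy),\qquad V_j=\bigl(S^1\times\mathbb R\times(0,j\pi),\ \eta\bigr)\quad(j\ge1).
$$
Let $\xi_k$ be the result of $k$ half Lutz twists on $\xi_B$ along $B$, and put $X_k=(M\setminus B,\xi_k)$. Let $\ell$ be the longitude of $B$ lying on a page, and let $W_k\to X_k$ be the cover with fundamental group $\langle\ell\rangle$.

**Proposition A.** *$W_k$ is contactomorphic to $V_{k+1}$.*

**Proposition B.** *The manifolds $V_j$ are pairwise non-contactomorphic.*

Proposition A is the main new observation. It removes the genus and the monodromy from the problem, and it gives tightness at once. Proposition B concerns only an explicit model, and we prove it directly. The argument uses no convex surfaces, holomorphic curves, gluing theorems, Giroux torsion, or classification of tight structures. We do not compute the torsion, and we do not reprove the classification results of [Et].

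Some of the ideas have precedents. Trivialising a Reeb flow in order to prove tightness is a known method; see Becker [Bec]. Bounding twisting by re-embedding a cover and applying Bennequin's inequality goes back to Kanda [Ka] and Giroux [Gi1], and Lemma 2 is a version of that trick. The invariant used for Proposition B is an elementary analogue of Tripp's division number at infinity [Tr].

### Results used

Besides textbook material [Ge] (the Thurston–Winkelnkemper model of $\xi_B$, Lutz twists, and neighbourhood theorems), we use two theorems.

* **Bennequin [Ben].** A Legendrian unknot in standard $\mathbb R^3$ satisfies $\operatorname{tb}+|\operatorname{rot}|\le-1$. In particular, standard $\mathbb R^3$ is tight.
* **Eliashberg [El].** Overtwisted contact structures on a closed 3-manifold that are homotopic as plane fields are isotopic.

As in [Et], Eliashberg's theorem serves only to place the knots in a single contact structure.

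An *unknot* is a knot that bounds an embedded disc. Contactomorphisms need not preserve coorientations.

## 2. A change of coordinates

For $C$ an open interval or a circle, let $J^1C=C\times\mathbb R^2$, with coordinates $(\theta,p,w)$ and contact structure $\ker(dw-p\,d\theta)$. Thus $J^1\mathbb R$ is standard $\mathbb R^3$.

**Lemma 1.** *Let $\beta=a(\theta)\,du+b(\theta)\,dv+c(\theta)\,d\theta$ be a contact form on $\mathbb R^2\times C$. Then*
$$
w=au+bv,\qquad p=a'u+b'v-c
$$
*defines a contactomorphism onto $J^1C$.*

*Proof.* The contact condition is $ab'-a'b\ne0$. So $(u,v)\mapsto(p,w)$ is an affine isomorphism for each $\theta$. Differentiating $w$ gives $dw-p\,d\theta=\beta$. ∎

In particular, for an interval $C$, the *slab* $(\mathbb R^2\times C,\eta)$ is identified with the open subset $J^1C$ of standard $\mathbb R^3$.

## 3. Proof of Proposition A

### The contact structures

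We recall the Thurston–Winkelnkemper construction [TW]. View $M\setminus B$ as the mapping torus of the open page $S$, with fibration $y\colon M\setminus B\to S^1$ and with monodromy equal to the identity on the end $S^1_x\times[1,\infty)_s$ of $S$. Choose a primitive of an area form on $S$ that equals $s\,dx$ on this end. Interpolating linearly between it and its pullback by the monodromy gives a 1-form $\mu$ on $M\setminus B$. For small $\delta>0$, the form $\alpha=dy+\delta\mu$ is contact.

Define $z\in(0,\pi/2)$ on the end by $\cot z=\delta s$. Then:

1. $d\alpha$ is a positive area form on each page.
2. $\alpha=dy+\cot z\,dx$ on the end $T^2\times(0,\varepsilon)$ of $M\setminus B$, for some $\varepsilon>0$. In particular $\ker\alpha=\eta$ there.

Put $z=r^2$, where $(r,y)$ are polar coordinates on the meridian discs of $B$. Then $\ker\alpha$ extends smoothly over $B$, and the extension is $\xi_B$.

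To obtain $\xi_k$, replace $z=r^2$ in the formula for $\eta$ by a function $z_k(r)$. This function has $z_k'>0$ for $r>0$, equals $r^2-k\pi$ near $r=0$, and equals $r^2$ near $r^2=\varepsilon$. Thus $\xi_1$ is the half Lutz twist of $\xi_0=\xi_B$, and $\xi_{k+2}$ is the full Lutz twist of $\xi_k$.

Using $z_k$ as a coordinate, we see that $X_k$ is obtained from $X_0$ by *lengthening* its end from $(T^2\times(0,\varepsilon),\eta)$ to $(T^2\times(-k\pi,\varepsilon),\eta)$. The longitude $\ell$ is an $x$-circle in this end.

### Step 1: unwrapping the Reeb flow

The Reeb field of $\alpha$ is positively transverse to the pages by (1), and equals $\partial_y$ on the end by (2). So it is complete, and $y$ increases along it at a rate bounded away from zero. Flowing from the page $S=\{y=0\}$ therefore identifies the infinite cyclic cover of $X_0$ with $S\times\mathbb R_t$. There $\alpha$ becomes $dt+\lambda$, where $\lambda=\alpha|_S$. Hence
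$$
W_0=\bigl(A\times\mathbb R,\ \ker(dt+\lambda)\bigr),
$$
where $A\to S$ is the cover with fundamental group $\langle\ell\rangle$, and $\lambda$ also denotes its lift to $A$.

Since $\Sigma$ has positive genus, $\ell$ is a non-trivial element of a free group of rank at least two. So $A$ is an open annulus and the cover has infinitely many sheets.

Let $\Sigma_0=S\setminus\{z<\varepsilon\}$, a compact copy of $\Sigma$. Its preimage $\widehat\Sigma\subset A$ is connected and non-compact, has infinite $d\lambda$-area, and has $H_1(\widehat\Sigma)=\mathbb Z$. Non-compactness gives $H_2(\widehat\Sigma,\partial\widehat\Sigma)=0$, so the boundary circles of $\widehat\Sigma$ are independent in $H_1(\widehat\Sigma)$. Thus the one-to-one lift of $\partial\Sigma_0$ is the only boundary circle, and all other boundary components are lines.

The preimage in $W_0$ of the end of $X_0$ therefore consists of one *cylinder* $S^1\times\mathbb R\times(0,\varepsilon)$ and a collection of slabs $\mathbb R^2\times(0,\varepsilon)$. We obtain $W_k$ by lengthening all of them.

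### Step 2: lengthening a slab changes nothing

Choose a diffeomorphism $\sigma\colon(-k\pi,\varepsilon)\to(0,\varepsilon)$ that is the identity on $(\varepsilon/2,\varepsilon)$. In the coordinates of Lemma 1, the map
$$
(\theta,p,w)\longmapsto\bigl(\sigma(\theta),\ p/\sigma'(\theta),\ w\bigr)
$$
is a contactomorphism from the lengthened slab to the original one. It is the identity where $z>\varepsilon/2$. Apply it on every slab and extend by the identity. This shows that $W_k$ is contactomorphic to $W_0$ with only its cylinder lengthened.

### Step 3: extending the coordinates of the cylinder

We use action–angle coordinates on $A$. Identify $A$ with $S^1_q\times\mathbb R_s$ so that, for large $s$, we have $(q,s)=(x,\cot z)$ on the one-to-one lift of the end of $S$. Write $d\lambda=\rho\,ds\wedge dq$, with $\rho>0$, and set
$$
P(s)=\frac1{2\pi}\int_{S^1\times\{s\}}\lambda,\qquad
Q(q,s)=\frac1{P'(s)}\int_0^q\rho(u,s)\,du .
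$$

By Stokes' theorem, $P'(s)=\frac1{2\pi}\int_0^{2\pi}\rho(u,s)\,du>0$. So $Q(\cdot,s)$ is a diffeomorphism of $S^1$ for each $s$. For large $s$ we have $\lambda=s\,dq$, and hence $(Q,P)=(q,s)$. Since $\widehat\Sigma$ has infinite area, $P\to-\infty$ as $s\to-\infty$. Therefore $(Q,P)\colon A\to S^1\times\mathbb R$ is a diffeomorphism.

We have $dP\wedge dQ=d\lambda$, and $\lambda-P\,dQ$ has integral zero over $S^1\times\{s\}$. So $\lambda=P\,dQ+dG$ for a function $G$, which we may take to vanish for large $s$. Define
$$
x=Q,\qquad y=t+G,\qquad z=\operatorname{arccot}P\in(0,\pi).
$$
Then $dt+\lambda=dy+\cot z\,dx$. These coordinates identify $W_0$ with $(S^1\times\mathbb R\times(0,\pi),\eta)$, and for small $z$ they are the original coordinates of the cylinder.

Lengthening the cylinder now gives
$$
W_k\cong\bigl(S^1\times\mathbb R\times(-k\pi,\pi),\ \eta\bigr).
$$
Translating $z$ by $k\pi$ preserves $\eta$ and identifies this with $V_{k+1}$. ∎

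## 4. Proof of Proposition B

**Lemma 2.** *Let $e\colon J^1S^1\to\mathbb R^3$ be a contact embedding that takes the zero section to an unknot with $\operatorname{tb}=-j$. Let $U\subset J^1S^1$ be a non-contractible Legendrian knot such that $e(U)$ is an unknot. Then $\operatorname{tb}(e(U))\le-j$.*

*Proof.* By stabilising the standard unknot, choose oriented Legendrian unknots $L_\pm\subset\mathbb R^3$ with $\operatorname{tb}=-j$ and $\operatorname{rot}=\pm(j-1)$. Choose a solid torus $T=\{p^2+w^2\le R\}$ containing $U$ in its interior. Rescaling $(p,w)$ is a contactomorphism and shrinks $T$ towards the zero section. So the Legendrian neighbourhood theorem gives coorientation-preserving contact embeddings $e_\pm\colon T\to\mathbb R^3$ taking the oriented zero section to $L_\pm$.

The embeddings $e|_T$, $e_+$ and $e_-$ preserve orientation. Each takes the core, framed by $\partial_w$, to an unknot with framing $-j$. By uniqueness of tubular neighbourhoods, they are smoothly isotopic. Applying the isotopies to $U$ and its push-off along $\partial_w$ shows that $e_\pm(U)$ are unknots with the same $\operatorname{tb}$ as $e(U)$.

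The field $Z=\partial_\theta+p\,\partial_w$ trivialises the contact planes on $T$ and is tangent to the zero section. Orient $U$. Let $m\ne0$ be its degree over $S^1$, and let $r_0$ be the winding number of its tangent relative to $Z$. Relative to a trivialisation of the contact planes of $\mathbb R^3$, the field $(e_\pm)_*Z$ winds $\pm(j-1)$ times along the core. This gives the usual satellite formula (cf. [Ng])
$$
\operatorname{rot}(e_\pm(U))=r_0\pm m(j-1).
$$
One of these two numbers has absolute value at least $j-1$. Bennequin's inequality for that unknot gives $\operatorname{tb}(e(U))\le-j$. ∎

Let $V$ be a contact 3-manifold. Say that an integer $n$ is *realised at infinity* if there are a compact set $K\subset V$ and a sequence of Legendrian unknots in $V$ such that:

* each has $\operatorname{tb}=n$;
* each lies in $V\setminus K$ and is non-contractible there;
* every compact subset of $V$ meets only finitely many of them.

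Let $\tau(V)$ be the supremum of the integers realised at infinity. It is invariant under contactomorphisms, so it suffices to prove
$$
\tau(V_j)=-j .
$$

Write $V_j=S^1\times\Omega$, where $\Omega=\mathbb R_y\times(0,j\pi)_z$. By Lemma 1 we regard the universal cover $\mathbb R\times\Omega$ as an open subset of standard $\mathbb R^3$. Put
$$
I=\{0\}\times[\tfrac\pi2,\ j\pi-\tfrac\pi2]\subset\Omega,\qquad N=\mathbb R\times(\Omega\setminus I).
$$

### Step 1: $N$ is contactomorphic to $J^1S^1$

The vector field
$$
Y=y\,\partial_y-\sin z\cos z\,\partial_z
$$
is complete on $\Omega$, and its flow $\varphi_t$ preserves $I$. Acting trivially on $x$, the flow also preserves $\eta$, because
$$
\mathcal L_Y(\cos z\,dx+\sin z\,dy)=\sin^2z\,(\cos z\,dx+\sin z\,dy).
$$

Choose a smooth function $h$ on $(0,j\pi)$ that vanishes on $[\frac\pi2,j\pi-\frac\pi2]$, has $h'<0$ to the left of this set and $h'>0$ to the right, and tends to $\infty$ at both ends. Then $H=y^2+h(z)$ is a proper function on $\Omega$ with zero set $I$, and
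$$
YH=2y^2-h'(z)\sin z\cos z>0\quad\text{on }\Omega\setminus I .
$$
Hence $H$ increases from $0$ to $\infty$ along every orbit in $\Omega\setminus I$. Each such orbit crosses the circle $\{H=1\}$ exactly once, transversally. Parametrise this circle as $\gamma(\theta)=(y(\theta),z(\theta))$. We obtain a diffeomorphism
$$
\Phi\colon\mathbb R^2\times S^1\to N,\qquad \Phi(x,t,\theta)=\bigl(x,\varphi_t(\gamma(\theta))\bigr).
$$

The structure $\Phi^*\eta$ is invariant under translations in $x$ and $t$. It is therefore the kernel of a form $a(\theta)\,dx+b(\theta)\,dt+c(\theta)\,d\theta$, whose coefficients can be read off at $t=0$. In particular,
$$
a(\theta)=\cos z(\theta).
$$
Lemma 1 now gives a contactomorphism $e\colon J^1S^1\to N\subset\mathbb R^3$.

### Step 2: the zero section maps to an unknot with $\operatorname{tb}=-j$

Let $L$ be the image of the zero section. It has the form $\theta\mapsto\Phi(x(\theta),t(\theta),\theta)$, so it projects diffeomorphically to a circle in $\Omega$ surrounding $I$. Hence $L$ bounds the graph of a function $x=f(y,z)$ over the enclosed disc. This graph is transverse to $\partial_x$ and remains embedded in $V_j$. So $L$ is an unknot, both in $\mathbb R^3$ and in $V_j$, and $\partial_x$ gives its Seifert framing.

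In the coordinates of Lemma 1, the contact framing is $\partial_w$, whereas
$$
\partial_x=a\,\partial_w+a'\,\partial_p .
$$
The circle $\gamma$ crosses each of the $j$ lines $\{\cos z=0\}$ twice, transversally, at $y=\pm1$. So $a$ has exactly $2j$ zeros, all simple. At each of them the plane curve $(a,a')$ crosses the vertical axis clockwise. This curve therefore winds $j$ times around the origin, and $|\operatorname{tb}(L)|=j$. By Bennequin's inequality, $\operatorname{tb}(L)=-j$.

### Step 3: computing $\tau$

As $t\to\infty$, the images of $\varphi_t(L)$ in $V_j$ leave every compact set. They are Legendrian unknots with $\operatorname{tb}=-j$, and they are non-contractible in the complement of the compact set $S^1\times I$. Hence $\tau(V_j)\ge-j$.

Conversely, suppose $n$ is realised at infinity, with compact set $K$. Regard $H$ as a function on $V_j$, and choose $R>0$ with $K\subset\{H\le R\}$. Some unknot of the sequence lies in $\{H>R\}$, and it is non-contractible there. It is then non-contractible in $\{H>0\}$, because the inclusion of $\{H>R\}$ in $\{H>0\}$ is a homotopy equivalence.

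Lift this unknot, together with a spanning disc, to $\mathbb R\times\Omega\subset\mathbb R^3$. The lift is an unknot with $\operatorname{tb}=n$ that lies in $N$ and is non-contractible in $N$. By Steps 1 and 2, Lemma 2 applies and gives $n\le-j$. Thus $\tau(V_j)=-j$. ∎

## 5. Proof of the Theorem

**The complements are tight.** By Proposition A, the universal cover of $X_k$ is a slab, and hence an open subset of standard $\mathbb R^3$. An overtwisted disc in $X_k$ would lift to it, contradicting Bennequin's theorem.

**The complements are distinct.** A contactomorphism $X_k\to X_l$ induces an isomorphism between the fundamental groups $\mathbb Z^2$ of the ends. This isomorphism preserves the kernel of $\mathbb Z^2\to H_1(M\setminus B)$. That kernel is generated by $\ell$, since $\ell$ bounds in a page and the meridian has degree one under the fibration. So $\ell$ is sent to $\ell^{\pm1}$ up to free homotopy, and the map lifts to a contactomorphism $W_k\to W_l$. Propositions A and B give $k=l$.

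**Self-linking numbers.** Over $\Sigma_0$, projection along the Reeb field of $\alpha$ identifies $\xi_k$ with $T\Sigma$ as oriented bundles. Over the remaining collar of $\Sigma$, the outward field $-\partial_r$ is a nowhere zero section of both $\xi_k$ and $T\Sigma$. By Poincaré–Hopf, the Euler number of $\xi_k|_\Sigma$ relative to the outward normal along $B$ is $\chi(\Sigma)$.

The self-linking number is minus this relative Euler number when the Seifert surface is oriented to have positively transverse boundary. Along $B$, the form defining $\xi_k$ is $(-1)^k\,dx$, so that oriented surface is $(-1)^k\Sigma$. Hence
$$
\operatorname{sl}_{\xi_k}(B)=-(-1)^k\chi(\Sigma).
$$

**Conclusion.** For $k\ge1$ the structure $\xi_k$ is overtwisted: a meridian disc $\{x=\text{const},\ z_k\le0\}$ is tangent to $\xi_k$ along its boundary. A full Lutz twist does not change the homotopy class of the plane field [Ge, §4.5]. By Eliashberg's theorem, for each $n\ge1$ there is a diffeomorphism $\psi_n$ of $M$, isotopic to the identity, carrying $\xi_{2n}$ to $\xi_2=\xi$.

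The transverse knots $\psi_n(B)\subset(M,\xi)$ are smoothly isotopic to $B$ and have self-linking number $-\chi(\Sigma)$. Their complements are contactomorphic to the $X_{2n}$, which are tight and pairwise non-contactomorphic. So the knots are non-loose, and no two are related by a contactomorphism.

The same argument with $\xi_{2n-1}$ and $\xi_1$ proves the statement for a half twist. ∎

We also recover the statement that opens the abstract of [Et].

**Corollary.** *Every overtwisted contact structure on a closed 3-manifold has a knot type with infinitely many distinct non-loose transverse representatives of the same self-linking number.*

*Proof.* By Giroux [Gi2], every contact structure on a closed 3-manifold is supported by an open book. After positive stabilisations, we may assume that the binding is connected and the page has positive genus. If $\xi_B$ is overtwisted, then it is isotopic to its full Lutz twist by Eliashberg's theorem, and the Theorem applies. ∎
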